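\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{{\rm U}}
\newcommand{\End}{{\rm End}\,}
\newcommand{\Ind}{{\rm Ind}\,}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
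\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Complete reducibility of tensor powers\\
for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tensor powers of the natural representation of $\gl_{m|n}$ are
completely reducible, and their components are the covariant
representations. We characterize all finite-dimensional representations
of all complex Lie superalgebras whose tensor powers are completely
reducible. Apart from complete reducibility over the even part, the
criterion only involves the bracket of odd elements, evaluated at
rational points of the weight polytope. For $\gl_{m|n}$ and integral
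weights, the irreducible representations with this property are
the covariant representations and their duals, up to one-dimensional
twists. We also list the simple Lie superalgebras which admit such
representations. In general, deciding the property is equivalent to
Hilbert's tenth problem over $\QQ$.
\end{abstract}

\section{Introduction}\label{sec:int}

By a theorem of Chevalley~\cite{c:tg}, tensor products of completely
reducible finite-dimensional representations of a complex Lie algebra
are completely reducible. For Lie superalgebras this already fails for
the product of the natural representation of $\gl_{1|1}$ with its dual.
Djokovi\'c and Hochschild~\cite{dh:sg} proved that all
finite-dimensional representations of a Lie superalgebra are completely
reducible exactly when it is a direct sum of a semisimple Lie algebra
and superalgebras $\osp_{1|2n}$. The version of this result for
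supergroups (see Weissauer~\cite{w:sa}) describes the families of
completely reducible representations which are closed under both tensor
products and duals.

There are many more such families if duals are not required.
Berele and Regev~\cite{br:hy} and Sergeev~\cite{s:ta} showed that the
tensor powers of the $\gl_{m|n}$-module $\CC^{m|n}$ are completely
reducible. Their components, the {\it covariant representations\/},
have a theory parallel to that of polynomial representations of
$\gl_m$. In particular, Molev~\cite{m:cb} constructed their bases
labelled by supertableaux, with explicit matrices for the generators.
Complete reducibility also holds for the tensor powers of the natural
representation of the queer superalgebra $\q_n$~\cite{s:ta}, and for
those of any unitary representation~\cite{snr:gl}. The unitary
irreducible representations of $\gl_{m|n}$ were classified by Gould and
Zhang~\cite{gz:cs}. A criterion for a single tensor product over a basic
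classical superalgebra was given by Coulembier~\cite{c:ct}.
Leites~\cite{l:ir} posed the problem of finding, for other superalgebras
and representations, the subalgebras of the tensor algebra in which
complete reducibility holds.

In this paper we treat an arbitrary complex Lie superalgebra $\g$.
Call a finite-dimensional $\g$-module $V$ {\it tensor semisimple\/}
if $V^{\ot d}$ is completely reducible for every $d$.
Our main result is a necessary and sufficient condition for this
property. It refers only to the action of $\g$ on $V$ and to the
symmetric forms $\xi([x,y])$ on the odd part of $\g$, where $\xi$ runs
over rational points of the weight polytope of $V$.
The subalgebra of a tensor algebra generated by homogeneous submodules
$M_i$ is completely reducible if and only if all finite direct sums of
the $M_i$ are tensor semisimple. So the criterion answers the question
of Leites for all graded invariant subalgebras.

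For $\gl_{m|n}$ we obtain a converse of the theorem of Berele, Regev
and Sergeev. The covariant representations and their one-dimensional
twists, which form the family constructed in \cite{m:cb}, exhaust up to
duality the irreducible tensor semisimple modules with integral weights.
For rational weights the property is equivalent to unitarizability.
No such description by inequalities holds for general $\g$: we show
that deciding tensor semisimplicity is equivalent to Hilbert's tenth
problem over $\QQ$. The latter is undecidable according to the recent
preprints \cite{o:ht} and \cite{bb:dd}.

The proofs rely on a reduction to subalgebras of rank one, which were
used for general Lie superalgebras by Penkov and
Serganova~\cite{ps:gi}. To split extensions, we pass from a Borel
subalgebra to the opposite one, changing one line of roots at a time.
This step follows the pattern of the factorization of the extremal
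projector~\cite{ast:po} and of Demazure's proof of Bott's
theorem~\cite{d:vs}, and it is carried out with semi-infinite complexes;
cf.~\cite{f:si}. For the converse we locate projective irreducible
summands in tensor powers, starting from Gorelik's element of the ghost
centre~\cite{g:gc}. The auxiliary Propositions~\ref{prop:lift}
and~\ref{prop:proj} are related to the typicality condition of
Kac~\cite{k:rc} and to the projectivity polynomial of
Sherman~\cite{s:gd}. The determinant of the odd bracket also occurs in
Bell's primeness criterion for enveloping algebras~\cite{b:cp}.

\section{Main results}\label{sec:mr}

All modules over $\g=\g_0\oplus\g_1$ are $\mathbb Z_2$-graded.
We let $\Fc(\g)$ denote the category of finite-dimensional
$\g$-modules which are completely reducible over $\g_0$. The
superalgebra $\g$ is {\it quasireductive\/} if its adjoint module
belongs to $\Fc(\g)$. This holds whenever $\Fc(\g)$ contains a faithful
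module $V$, because $\g\subset V\ot V^*$.

Let $\g$ be quasireductive. Fix a Cartan subalgebra $\tf$ of $\g_0$,
let $W$ be the Weyl group of $\g_0$, and let $\h=\tf\oplus\h_1$ be the
centralizer of $\tf$ in $\g$. The multisets of nonzero weights of
$\g_0$ and $\g_1$ are denoted by $\De_0$ and $\De_1$; their elements
are the even and odd roots. The coroot of $\al\in\De_0$ is $\al^\vee$.
We extend each $\xi\in\tf^*$ to $\g_0$ by zero on the root spaces and
define a symmetric form on $\g_1$ by
\begin{equation}\label{form}
B_\xi(x,y)=\xi\big([x,y]\big).
\end{equation}

Regard $\tf^*$ as a vector space over $\QQ$. The {\it weight
polytope\/} $P(V)$ of a nonzero module $V\in\Fc(\g)$ is the convex hull
of its weights in $\tf^*\ot_\QQ\RR$. Thus, weights which are
independent over $\QQ$ are treated as independent over $\RR$.
The {\it rational points\/} of $P(V)$ are the convex combinations of
weights with rational coefficients; they are elements of $\tf^*$.

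For a nonempty face $F$ of $P(V)$, possibly equal to $P(V)$, write
$F^\circ$ for its relative interior and set
\[
V_F=\bigoplus_{\mu\in F}V_\mu,\qquad
\g_F=\h\oplus\bigoplus_{\ga\,\parallel\,F}\g_\ga.
\]
The second sum is over the roots parallel to $F$, that is, lying in the
span of $F-F$. The subalgebra $\g_F$ acts on $V_F$. A {\it regular
point\/} of $F$ is a rational point $\xi\in F^\circ$ such that
$\xi(\al^\vee)\ne0$ for all even roots $\al$ parallel to $F$.
Such points are dense in $F$.

Replacing an arbitrary Lie superalgebra by its image in $\End V$, we
may assume that it acts faithfully.

\begin{thm}\label{thm:main}
Let $V\ne 0$ be a faithful finite-dimensional module over a complex Lie
superalgebra $\g$. All tensor powers of $V$ are completely reducible if
and only if the following two conditions hold:
\begin{itemize}
\item[\rm(i)] $V$ is completely reducible over $\g_0$;
\item[\rm(ii)] for every face $F$ of $P(V)$ and every regular point
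$\xi$ of $F$, the kernel of $B_\xi$ on the odd part of $\g_F$
annihilates $V_F$.
\end{itemize}
\end{thm}

Condition (ii) says that $B_\xi$ is nondegenerate on the odd part of the
image of $\g_F$ in $\End V_F$. Every even root parallel to $F$ is a root
of this image, since its coroot is not constant on $F$. Hence, for
quasireductive $\g$ the theorem holds without the assumption that $V$
is faithful. Note that complete reducibility of $V$ over $\g$ is not
among the conditions.

\begin{example}\label{ex:nat}
The weight polytope of $\CC^{m|n}$ is a simplex. The interior points of
the face labelled by $I\subset\{1,\dots,m+n\}$ have $\xi_i>0$ for
$i\in I$. The odd part of $\g_F$ is spanned by odd matrix units $E_{ij}$
with $i,j\in I$, and $B_\xi(E_{ij},E_{ji})=\xi_i+\xi_j>0$. This recovers
the complete reducibility proved in \cite{br:hy} and \cite{s:ta}.
For $\osp_{1|2}$ the form $B_\xi$ degenerates at $\xi=0$, which shows
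that (ii) has to be restricted to regular points.
\qed
\end{example}

The following consequences will be derived in Sec.~\ref{subsec:app}.

\begin{cor}\label{cor:simple}
A finite-dimensional simple Lie superalgebra with $\g_1\ne0$ has
a nontrivial tensor semisimple module if and only if it is isomorphic to
$\osp_{1|2n}$, $\osp_{2|2n}$, or $\sll_{m|n}$ with $m\ne n$.
\end{cor}

Let $m,n\geqslant1$. For $\gl_{m|n}$, and for $\sll_{m|n}$ with
$m\ne n$, set $H=E_{mm}+E_{m+n,m+n}$. For $\osp_{2|2n}$ let $H$ be the
bracket of two opposite odd root vectors, scaled so that the roots take
rational values on $H$. For $\q_n$ let $H$ be a diagonal matrix unit of
the even part $\gl_n$.

\begin{cor}\label{cor:sign}
Let $V$ be a completely reducible finite-dimensional module over one of
these four superalgebras. Suppose that the eigenvalues of $H$ on $V$ are
congruent modulo $\QQ$, as is the case when $V$ is irreducible. Then $V$
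is tensor semisimple if and only if $H$ does not have both a positive
and a negative rational eigenvalue on $V$.
\end{cor}

Let $L(\la)$ be the finite-dimensional irreducible $\gl_{m|n}$-module
with the highest weight
$\la=(\la_1,\dots,\la_m\,|\,\la_{m+1},\dots,\la_{m+n})$. Set
\[
a=\la_m+\la_{m+n},\qquad
k=\#\{j\in\{1,\dots,n\}\ |\ \la_{m+j}\ne\la_{m+n}\}.
\]
Call $L(\la)$ {\it positive\/} if $a$ is a rational number with
$a\geqslant n-1$, or an integer with $a\geqslant k$.

\begin{cor}\label{cor:gl}
The module $L(\la)$ is tensor semisimple if and only if $a\notin\QQ$, or
one of the modules $L(\la)$ and $L(\la)^*$ is positive. For integral
$\la$ this happens exactly when $L(\la)$ or its dual is a covariant
representation tensored with a one-dimensional module.
\end{cor}

For rational $\la$ this is the list of unitary modules of the two types
found in \cite{gz:cs}. By the last two corollaries, there are exactly
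two maximal classes of completely reducible $\gl_{m|n}$-modules with
integral weights which are closed under direct sums and tensor products.

\begin{cor}\label{cor:hilbert}
Consider Lie superalgebras $\g\subset\End V$ given by a basis of
rational matrices. The problem of deciding whether $V$ is tensor
semisimple is Turing equivalent to the problem of deciding whether
a polynomial with integer coefficients has a rational zero.
\end{cor}

\section{Root lines and highest vectors}\label{sec:rl}

Throughout this section $\g$ is quasireductive. A {\it chamber\/} is a
choice of signs of the roots given by a real linear functional $\theta$
which vanishes on none of them. It defines a triangular decomposition
$\g=\n^-\oplus\h\oplus\n$, the half-sums $\rho_0$ and $\rho_1$ of the
positive even and odd roots, and $\rho=\rho_0-\rho_1$. We write $\n(c)$
and $\rho(c)$ when the chamber $c$ varies. An irreducible module
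$L\in\Fc(\g)$ has a highest weight $\la$. The space $L_\la$ coincides
with the space $L^\n$ of $\n$-invariants, it is irreducible over $\h$,
and $L=\U(\n^-)L_\la$. On vectors of weight $\la$ the algebra $\U(\h)$
acts through the Clifford algebra of the form $B_\la$ on $\h_1$.

We write $\Ind$ for induction from the even part. The projective objects
of $\Fc(\g)$ are the direct summands of the modules induced from
completely reducible finite-dimensional $\g_0$-modules. They remain
projective after tensoring with any object of $\Fc(\g)$. By the
Poincar\'e--Birkhoff--Witt theorem, they also remain projective over any
subalgebra whose even part acts completely reducibly on $\g$;
cf.~\cite[Sec.~10]{ghss:ds}. We will only use this for subalgebras
containing $\tf$.

\begin{lem}\label{lem:face}
Let $V\in\Fc(\g)$ and let $F$ be a face of $P(V)$. If $L$ is an
irreducible subquotient of $V$, then $L_F=\bigoplus_{\mu\in F}L_\mu$ is
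zero or irreducible over $\g_F$. If a subquotient $M$ is a nonsplit
extension of two irreducible modules which both have weights in $F$,
then $M_F$ is a nonsplit extension of two irreducible $\g_F$-modules.
\end{lem}

\begin{proof}
Choose a functional whose maximum on $P(V)$ is attained exactly on $F$
and which is nonzero on all roots not parallel to $F$. The root spaces
on which it is positive annihilate $V_F$. Hence, for any subquotient $M$
and any $\g_F$-submodule $Y\subset M_F$ we have $(\U(\g)Y)_F=Y$. Both
claims follow.
\end{proof}

A {\it root line\/} is a set $\ell=\QQ\be$, where $\be$ is a root. Let
$\g^\ell$ be the sum of $\h$ and the root spaces with roots in $\ell$.
Its even part $\g^\ell_0$ is $\tf$ or $\tf+\sll_2$, and the subspace
$\ker\be\subset\tf$ is central in $\g^\ell$. Set
\[
U_\ell=[\g^\ell_0,\g^\ell_1],\qquad \z_\ell=[U_\ell,U_\ell].
\]
So $U_\ell$ is the sum of the nontrivial irreducible
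$\g^\ell_0$-submodules of $\g^\ell_1$. It contains all odd root vectors
with roots in $\ell$.

\begin{lem}\label{lem:types}
Either $\z_\ell\subset\ker\be$, or $\dim U_\ell=2$ and
$\z_\ell\oplus U_\ell\cong\osp_{1|2}$.
\end{lem}

\begin{proof}
Let $K=\{u\in U_\ell\ |\ [u,U_\ell]\subset\ker\be\}$ and suppose that
$K\ne U_\ell$. Consider the quotient of $\g^\ell_0\oplus U_\ell$ by the
ideal $\ker\be\oplus K$. Its even part is $\CC$ or $\sll_2$. Any nonzero
ideal meets the even part, hence contains it, and hence contains
$U_\ell/K$. The quotient is therefore simple, and it is $\osp_{1|2}$ by
the classification in \cite{k:ls}. For $u\in U_\ell$ and $v\in K$ we have
$[[u,u],v]=2\,[u,[u,v]]=0$. So $\sll_2$ acts trivially on $K$, and
$K=0$. Finally, $\z_\ell$ is a quotient of $S^2(U_\ell)$ and so equals
$\sll_2$.
\end{proof}

We call $\ell$ a {\it Heisenberg line\/} in the first case (which
includes $U_\ell=0$), and an {\it orthosymplectic line\/} in the second.
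The odd roots on an orthosymplectic line are $\pm\al/2$ with
$\al\in\De_0$, and $B_\xi$ pairs their root vectors nontrivially if and
only if $\xi(\al^\vee)\ne0$.

For a Heisenberg line, the form $B_\xi$ on $U_\ell$ is
$\g^\ell_0$-invariant and only depends on the restriction of $\xi$ to
$\z_\ell$. In particular, it is constant along $\xi+\ell$. We say that
$\xi$ is {\it nondegenerate on\/} $\ell$ if this form is nondegenerate.
Every nonzero submodule of $U_\ell$ contains a root vector. So the
condition means that the kernel of $B_\xi$ on $\g_1$ contains no root
vector with root in $\ell$. On a $\g^\ell$-module with weights in
$\xi+\ell$, the space $U_\ell$ acts through the Clifford algebra
of $B_\xi$.

\begin{lem}\label{lem:centre}
Suppose that $\De_1=-\De_1$ and let $\ell=\QQ\be$ be a Heisenberg line.
\begin{itemize}
\item[\rm(a)] Every even root $\al$ with $\be(\al^\vee)=0$ vanishes
on $\z_\ell$.
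\item[\rm(b)] For any chamber, $\rho_0$ agrees on $\z_\ell$ with a sum
$\frac12\sum\pm\ga$ over the positive odd roots $\ga$, for some choice
of signs.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $N$ be the sum of the weight spaces of $\g$ with weights in
$\al+\ell$. Applying $-s_\al$, we see that the weights of each of $N_0$
and $N_1$ are symmetric about $\al$. Suppose that $B_\al$ has rank $r>0$
on $U_\ell$. Then $N$ is a graded module over the nondegenerate Clifford
algebra with $r$ generators. So $\dim N_0=\dim N_1$, and $\dim N$ is
divisible by $4$ if $r\geqslant3$.

If $\dim N_0=1$, then by the symmetry all of $N$ has weight $\al$. The
root vectors in $U_\ell$ then annihilate $N$. This is impossible, since
$B_\al$ pairs two of them nontrivially. Otherwise there is an even root
$\al+\ga$ with $0\ne\ga\in\ell$. As $(\al+\ga)(\al^\vee)=2$, both $\ga$
and $\al-\ga$ are even roots. The only even roots on $\ell$ are
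$\pm\ga$, so $\dim N_0=3$ and $\dim N=6$. On the other hand, the
quotient of $U_\ell$ by the kernel of $B_\al$ is an orthogonal
$\sll_2$-module without trivial summands. Hence $r\geqslant3$,
a contradiction.

(b) Each weight space of $\z_\ell$ in $\g$ with a nonzero weight is a
module over the Clifford algebra of a nonzero form, so its even and odd
parts have equal dimensions. Thus the nonzero restrictions of the even
and of the odd roots to $\z_\ell$ form the same multiset. Since both
$\De_0$ and $\De_1$ are symmetric, the nonzero restrictions of the
positive even and positive odd roots can be matched up to sign.
\end{proof}

\begin{lem}\label{lem:osp}
Suppose that some $W$-invariant element $\xi\in\tf^*$ is nondegenerate
on all Heisenberg lines. If there is an orthosymplectic line, then $\g$
is a direct sum of two ideals, one of which is $\osp_{1|2n}$ with
$n\geqslant1$.
\end{lem}

\begin{proof}
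The form $B_\xi$ is $\g_0$-invariant. The nonzero weights of its kernel
are exactly the odd roots on the orthosymplectic lines. Let $R$ be an
irreducible $\g_0$-submodule of the kernel having such a weight. Half of
an even root is not in the root lattice of $\g_0$, so $0$ is not a
weight of $R$. The weights of $R$ have multiplicity one in $\g_1$.
Hence the remaining weight spaces of $\g_1$ form
a $\g_0$-submodule $R'$.

Let $\be$ be a weight of $R$, take nonzero vectors
$x_\pm\in R_{\pm\be}$, and let $y\in R'$ be a weight vector. Both
elements $[x_\pm,[x_+,y]]$ lie in $[R,\g_0]\subset R$. They also lie in
$R'$: one equals $\frac12[[x_+,x_+],y]$, and the other has the same
weight as $y$. So they vanish, and similarly with $x_+$ and $x_-$
interchanged. Therefore $(2\be)^\vee$ annihilates both $y$ and
$[x_+,y]$. Their weights differ by $\be$, which forces $[x_+,y]=0$.
Thus $[R,R']=0$, and $[R,R]\oplus R$ is an ideal of $\g$.

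The form $B_\eta$ vanishes on $R$ for every $W$-invariant $\eta$, so
$[R,R]$ is a semisimple ideal of $\g_0$. Twice any weight of $R$ is a
root of $[R,R]$. Hence the complementary ideal of $\g_0$ acts trivially
on $R$, and $R$ is irreducible over $[R,R]$. It is also faithful, since
an element annihilating $R$ is central in $[R,R]$. So $[R,R]\oplus R$ is
simple. Its even part is semisimple and all its odd weights are halves
of even roots, so by \cite{k:ls} it is $\osp_{1|2n}$. All derivations of
this superalgebra are inner, and so it splits off.
\end{proof}

A root line $\ell$ is a {\it wall\/} of a chamber $c$ if changing the
signs of the roots on $\ell$ gives another chamber $c'$. Every line is a
wall of some chamber. Any two chambers are joined by a sequence of such
changes in which no line is used twice. For a wall we have
\[
\n(c)=\m^+\oplus\uf,\qquad \n(c')=\m^-\oplus\uf,
\]
where $\g^\ell=\m^-\oplus\h\oplus\m^+$, and the subalgebra $\uf$ is
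normalized by $\g^\ell$. Let $\rho^\ell=\rho^\ell_0-\rho^\ell_1$ be the
contribution of $\m^+$ to $\rho(c)$. The difference $\rho(c)-\rho^\ell$
is half the supertrace on $\uf$. Hence,
\begin{equation}\label{rho}
\rho(c)-\rho^\ell\quad\text{vanishes on}\quad\tf\cap[\g^\ell,\g^\ell].
\end{equation}
In particular, $\rho(c)$ vanishes on $\z_\ell$ if the wall $\ell$ is a
Heisenberg line.

\begin{lem}\label{lem:rankone}
Let $\ell$ be a Heisenberg line and let $\mu\in\tf^*$ be nondegenerate
on $\ell$. If $\ell$ contains a positive even root $\al$, assume that
$(\mu+\rho^\ell)(\al^\vee)$ is a positive rational number. Let $Y$ be a
weight module over $\g^\ell$ whose weights in $\mu+\ell$ are bounded
above. Then
\[
H^i(\m^+,Y)_\mu=H_i(\m^-,Y)_\mu=0\qquad\text{for}\quad i>0,
\]
and the natural map $H^0(\m^+,Y)_\mu\to H_0(\m^-,Y)_\mu$ is bijective.
\end{lem}

\begin{proof}
We may assume that all weights of $Y$ lie in $\mu+\ell$, so that $Y$ is
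a module over the nondegenerate Clifford algebra $\Cl(U_\ell)$. The odd
parts $\m_1^\pm$ are dual isotropic subspaces of $U_\ell$ and abelian
ideals of $\m^\pm$. Thus $Y$ is free over both exterior algebras
$\La(\m_1^\pm)$, and the space $Y'$ of $\m_1^+$-invariants maps
isomorphically onto $Y/\m_1^-Y$. This proves the lemma if $\ell$
contains no even root.

Otherwise, let $e,h,f$ be the $\sll_2$-triple of $\al$. For
$y\in\sll_2$ let $q(y)$ be its image in
$\mathfrak{so}(U_\ell)\subset\Cl(U_\ell)$. The operators $y'=y-q(y)$
define an action of $\sll_2$ which commutes with $\Cl(U_\ell)$ and so
preserves $Y'$. Comparing weights, we get
$q(e)\in\Cl(U_\ell)\,\m_1^+$ and $q(f)\in\m_1^-\,\Cl(U_\ell)$. So $e$
acts on $Y'$ as $e'$, and $f$ acts on $Y/\m_1^-Y\cong Y'$ as $f'$. The
element $q(h)$ acts on $Y'$ by $\rho_1^\ell(h)$. Therefore $h'$ acts on
$Y'_\mu$ by the number $b=(\mu+\rho^\ell)(\al^\vee)-1>-1$.

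The operator $e'f'$ on $Y'_{\mu+\al}$ preserves the finite filtration by
the kernels of the powers of $e'$. On the $j$-th quotient,
$j\geqslant1$, it acts by $j(b+j+1)\ne0$. So it is invertible. Hence
$e':Y'_\mu\to Y'_{\mu+\al}$ is surjective, $f':Y'_{\mu+\al}\to Y'_\mu$
is injective, and $Y'_\mu=\ker e'\oplus{\rm im}\,f'$. It remains to
apply the Hochschild--Serre spectral sequences for the
ideals $\m_1^\pm$.
\end{proof}

\begin{prop}\label{prop:lift}
Suppose that all root lines are Heisenberg lines, and fix a chamber. Let
$\nu=\la+\rho$ be nondegenerate on every line, and let $\nu(\al^\vee)$
be a positive rational number for every positive even root $\al$. Then
the functor $X\mapsto X^\n_\la$ is exact on $\Fc(\g)$.
\end{prop}

\begin{proof}
We will show that $H^i(\n,X)_\la=0$ for $i>0$. The assumptions imply
$\De_1=-\De_1$. Positivity will always refer to the fixed chamber.

Let $\af$ be a subalgebra of some $\n(c)$ with a basis of root vectors
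$x_i$ of weights $\ga_i$. The standard cochain complex of $\af$ consists
of $X$-valued polynomials in variables $\ve_i$, where $\ve_i$ has weight
$-\ga_i$ and parity opposite to that of $x_i$. Let $\Dc(\af)$ be the
superalgebra generated by the $\ve_i$ and the derivations
$\di_i=\di/\di\ve_i$. The differential is an element
$d_\af\in\Dc(\af)\ot\U(\g)$. An element $y\in\g$ normalizing $\af$ acts
on cochains as $\vartheta(y)+y$, where $\vartheta(y)\in\Dc(\af)$ is a
linear vector field. The relations
\[
d_\af^2=0,\qquad [\vartheta(y)+y,d_\af]=0,\qquad
[\vartheta(y),\vartheta(y')]=\vartheta([y,y'])
\]
hold in $\Dc(\af)\ot\U(\g)$, because this algebra acts faithfully on the
cochains with values in $\U(\g)$. We may therefore replace the
polynomials by any other $\Dc(\af)$-module.

Let $\Phi(\af)$ be the Fock module whose vacuum vector is annihilated by
the $\di_i$ with $\ga_i$ positive and by the $\ve_i$ with $\ga_i$
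negative. Grade it by $\deg\ve_i=1$ and $\deg\di_i=-1$, with the vacuum
in degree zero. The remaining generators all have negative weights.
Hence the complex $\Phi(\af)\ot X$ has finite-dimensional weight spaces,
and its weights are bounded above. For $t\in\tf$ we have
$\vartheta(t)=-\sum_i\ga_i(t)\,\ve_i\di_i$. So the vacuum has weight
\begin{equation}\label{vacuum}
-\sum_{\ga_i<0,\ x_i\ \text{even}}\ga_i\ +
\sum_{\ga_i<0,\ x_i\ \text{odd}}\ga_i.
\end{equation}

Join the fixed chamber to the opposite one, crossing each line once. For
each chamber $c$ of this sequence set
\[
C(c)=\big(\Phi(\n(c))\ot X\big)_{\nu-\rho(c)}.
\]
The first complex computes $H^\bullet(\n,X)_\la$, while the last one is
zero in positive degrees. So it suffices to show that consecutive
complexes $C(c)$ and $C(c')$ have the same cohomology.

Let $\ell$ be the wall between them. The roots of $\m^+$ are positive,
as $\ell$ has not been crossed before. The space $Y=\Phi(\uf)\ot X$ is a
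complex of $\g^\ell$-modules with the differential $d_\uf$. Since $\uf$
is an ideal of $\m^\pm\oplus\uf$, the differential for this superalgebra
is the sum of $d_\uf$ and the differential for $\m^\pm$ with
coefficients in $Y$. Put $\mu=\nu-\rho(c)$. Then $C(c)$ is the total
complex of the cochains of $\m^+$ with values in $Y$, taken in weight
$\mu$. Since $\m^-$ is nilpotent, $\Phi(\m^-)\ot Y$ is the standard
chain complex of $\m^-$, with $i$-chains in degree $-i$. By
\eqref{vacuum}, its weights are shifted by
$2\rho^\ell=\rho(c)-\rho(c')$. Thus $C(c')$ is the total complex of the
chains of $\m^-$ with values in $Y$, taken in the same weight $\mu$.

By \eqref{rho}, the weight $\mu+\rho^\ell$ agrees with $\nu$ on
$\z_\ell$ and on the coroots of $\g^\ell_0$. So Lemma~\ref{lem:rankone}
applies to each term of $Y$. Both double complexes are
finite-dimensional, and the lemma reduces them to the isomorphic
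complexes $H^0(\m^+,Y)_\mu$ and $H_0(\m^-,Y)_\mu$ with the
differential $d_\uf$.
\end{proof}

\begin{cor}\label{cor:lift}
Suppose that all root lines are Heisenberg lines. Let $L\in\Fc(\g)$ be
irreducible with the highest weight $\la$, and let every rational point
of $P(L)$ be nondegenerate on every line. Then the functor
$X\mapsto X^\n_\la$ is exact on $\Fc(\g)$.
\end{cor}

\begin{proof}
For each line $\ell$ the module $L$ is a direct sum of modules over
nondegenerate Clifford algebras of $U_\ell$. Hence its character is
divisible by the product of the factors $e^{\ga/2}+e^{-\ga/2}$ over the
positive odd roots $\ga\in\ell$. We regard these as Laurent polynomials
on a lattice containing all weights involved. The products for different
lines are coprime, so that
\[
{\rm ch}\,L=Q\cdot\prod_{\ga\in\De_1,\ \ga>0}(e^{\ga/2}+e^{-\ga/2})
\]
for a $W$-invariant Laurent polynomial $Q$. Newton polytopes add under
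multiplication. Therefore the highest vertex of the polytope of $Q$ is
$\la-\rho_1$, and all points $\la-\rho_1+\frac12\sum\pm\ga$ belong to
$P(L)$. By the $W$-invariance, $\la-\rho_1$ is dominant. So
$\nu=(\la-\rho_1)+\rho_0$ is positive on the positive coroots. By
Lemma~\ref{lem:centre}(b), on each $\z_\ell$ the weight $\nu$ agrees
with a rational point of $P(L)$. Thus Proposition~\ref{prop:lift}
applies.
\end{proof}

\begin{prop}\label{prop:proj}
Let $L$ be an irreducible projective object of $\Fc(\g)$ with the
highest weight $\la$. Then $B_\la$ is nondegenerate on $\h_1$,
$\De_1=-\De_1$, and $\la+\rho$ is nondegenerate on every Heisenberg
line.
\end{prop}

\begin{proof}
The $\h$-module $L_\la$ is irreducible and projective. A nonzero element
$x$ of the kernel of $B_\la$ on $\h_1$ would annihilate $L_\la$ by
irreducibility, while $L_\la$ would be free over $\La(\CC x)$ by
projectivity. This proves the first claim.

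Let $A$ be the image of $\U(\g)$ in $\End L$. Either $A=\End L$, or
$\End L=A\oplus AJ$ for an odd endomorphism $J$ of the module $L$. So
$A$ is projective under the adjoint action. The adjoint module $\U(\g)$
is a union of objects of $\Fc(\g)$, and hence the map $\U(\g)\to A$ has
an equivariant section $s$. The element $z=s(1)$ is even and central,
and it acts on $L$ as the identity.

For any chamber $c$, the Harish-Chandra projection of $z$ is an even
central element of $\U(\h)$. It belongs to $\U(\tf)$, because $B_\xi$ is
nondegenerate on $\h_1$ for generic $\xi$, and the even central elements
of a nondegenerate Clifford algebra are scalars. So there is a
polynomial $f_c$ such that $z$ acts by $f_c(\nu)$ on all
$\n(c)$-invariant vectors of weight $\nu-\rho(c)$. Since $z$ acts on $L$
as the identity, none of the $f_c$ is zero.

Let $\ell$ be a wall between $c$ and $c'$, and let
$\pi:\U(\g)\to\U(\g^\ell)$ be the Harish-Chandra projection for the
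parabolic subalgebra $\g^\ell\oplus\uf$. It commutes with the adjoint
action of $\g^\ell$. The central element $\pi(z)$ acts by $f_c(\nu)$ on
the module
\[
Y(\nu)=\U(\g^\ell)\ot_{\U(\tf+\m^+)}\CC_{\nu-\rho(c)},
\]
and by $f_{c'}(\nu)$ on any $\m^-$-invariant vector of weight
$\nu-\rho(c')$.

We claim that
\begin{equation}\label{vanish}
f_c(\nu)=0\quad\text{if $\ell$ is a Heisenberg line and $\nu$ is
degenerate on $\ell$.}
\end{equation}
By \eqref{rho}, $\z_\ell$ acts on $Y(\nu)$ through $\nu$. Let $R\ne0$ be
the kernel of $B_\nu$ on $U_\ell$. It acts on $Y(\nu)$ through $\La(R)$;
let $\omega$ span the top exterior power. There is a nonzero quotient
$Y$ of $Y(\nu)$ with $\omega Y=0$. Indeed, if $\g^\ell_0=\tf$, then
$[\h_1,R]=0$ and we take $Y=Y(\nu)/RY(\nu)$. Otherwise $R$ contains a
positive root vector, so $\omega$ annihilates the top weight space of
$Y(\nu)$. Since $\omega$ supercommutes with $\m^-$, we can take
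$Y=Y(\nu)$.

Now consider the $\g^\ell$-homomorphisms
\[
Y\to A\ot Y\to Y,\qquad y\mapsto1\ot y,\qquad a\ot y\mapsto\pi(s(a))y.
\]
Their composition is $f_c(\nu)$. If this number were nonzero, $Y$ would
be a summand of $A\ot Y$, and hence of a module induced from
$\g^\ell_0$. Then $Y$ would be free over $\La(R)$, which contradicts
$\omega Y=0$. This proves \eqref{vanish}. As $f_c\ne0$, some weight is
nondegenerate on $\ell$. Applying this to all Heisenberg lines, we get
$\De_1=-\De_1$.

Next we show that $f_c=f_{c'}$ for a wall of either type. If
$\g^\ell_0=\tf$, then $Y(\nu)$ is finite-dimensional with the lowest
weight $\nu-\rho(c)-2\rho_1^\ell=\nu-\rho(c')$, and the equality
follows. Otherwise let $\al$ be the even root of $\m^+$, and let
$(\nu-\rho(c))(\al^\vee)$ be a large positive integer. Over $\g^\ell_0$
the module $Y(\nu)$ is then a direct sum of dominant Verma modules,
whose smallest highest weight is $\nu-\rho(c)-2\rho_1^\ell$. Its
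$\g^\ell_0$-socle is the sum of their Verma submodules with large
negative highest weights. The tensor product of such a submodule with
$\g^\ell_1$ is completely reducible, so the socle is a
$\g^\ell$-submodule. By \eqref{rho}, its highest weight is
\[
s_\al\big(\nu-\rho(c)-2\rho_1^\ell\big)-\al=s_\al\nu-\rho(c).
\]
Thus $f_c(s_\al\nu)=f_c(\nu)$ on a Zariski dense set, and so
identically. An inner automorphism representing $s_\al$ fixes $z$ and
takes $c$ to $c'$. This gives $f_{c'}(s_\al\nu)=f_c(\nu)$, and
hence $f_{c'}=f_c$.

So all the $f_c$ are equal, and their value at $\la+\rho$ is $1$. Since
every line is a wall of some chamber, the last claim follows from
\eqref{vanish}.
\end{proof}

\section{Complete reducibility of tensor powers}\label{sec:cr}

\subsection{Sufficiency of the conditions}\label{subsec:suf}

We first extend nondegeneracy from the regular points to the other
points which will be needed.

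\begin{lem}\label{lem:interior}
Let $V\in\Fc(\g)$ be faithful, and let $B_\xi$ be nondegenerate on
$\g_1$ for all regular points $\xi$ of the face $P=P(V)$.
\begin{itemize}
\item[\rm(a)] Every rational point of $P^\circ$ is nondegenerate on
every Heisenberg line.
\item[\rm(b)] If $\la\in P^\circ$ is a vertex of $P(L)$ for a
subquotient $L$ of $V$, then $B_\la$ is nondegenerate on $\h_1$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\De_1=-\De_1$. All roots are differences of weights of $V$, so
they are parallel to $P$.

(a) Let $\ell=\QQ\be$ be a Heisenberg line. Consider the rational span
of $\be$ and of the even roots $\al$ with $\be(\al^\vee)=0$. It
annihilates $\z_\ell$ by Lemma~\ref{lem:centre}(a), and no coroot
vanishes on it. Adding a small generic element of this span makes the
given point regular and does not change the form on $U_\ell$.

(b) Let $\al$ be an even root with $\la(\al^\vee)=0$, and put
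$\ell=\QQ\al$. Suppose that the corresponding subalgebra $\sll_2$ does
not commute with $\h_1$. Then $U_\ell$ has a nonzero vector of weight
zero, so $\ell$ is a Heisenberg line with $U_\ell\ne0$. By (a), some
root vector in $U_\ell$ acts nontrivially on $L_\la$. Hence $L$ has a
weight $\la+\ga$ with $0\ne\ga\in\ell$, and so also the weight
$s_\al(\la+\ga)=\la-\ga$. This is impossible for a vertex $\la$.

Thus $\sll_2$ commutes with $\h_1$, and $\al$ vanishes on $[\h_1,\h_1]$.
Adding to $\la$ a small generic rational combination of all such roots
$\al$, we get a regular point with the same form on $\h_1$.
\end{proof}

Conditions (i) and (ii) pass from $V$ to $V^{\ot d}$, since the faces of
$P(V^{\ot d})$ are the polytopes $dF$, and
\begin{equation}\label{facepower}
(V^{\ot d})_{dF}=(V_F)^{\ot d}.
\end{equation}
So their sufficiency in Theorem~\ref{thm:main} is a consequence of the
next proposition.

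\begin{prop}\label{prop:suff}
If $V$ satisfies {\rm(i)} and {\rm(ii)}, then $V$ is completely
reducible.
\end{prop}

\begin{proof}
Otherwise $V$ has a subquotient $M$ which is a nonsplit extension of two
irreducible modules. Let $F'$ be a minimal face of $P(M)$ containing
weights of both of them. Let $F$ be the face of $P(V)$ such that
$(F')^\circ\subset F^\circ$. By Lemma~\ref{lem:face}, we may replace $V$
and $M$ by $V_F$ and $M_F$, and $\g$ by the image of $\g_F$ in
$\End V_F$. Then Lemma~\ref{lem:interior} applies and
$(F')^\circ\subset P(V)^\circ$.

Put $\lf=\g_{F'}$ and $X=M_{F'}$. By Lemma~\ref{lem:face}, $X$ is a
nonsplit extension of two irreducible $\lf$-modules. If $F'$ is a point,
then $\lf=\h$ acts on $X$ through a nondegenerate Clifford algebra by
Lemma~\ref{lem:interior}(b). So $X$ splits, a contradiction.

Now let $\dim F'\geqslant1$. The minimality of $F'$ means that
\begin{equation}\label{maxima}
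\begin{gathered}
\text{a functional which is not constant on $F'$ has different maxima}\\
\text{on the weights of the two composition factors of $X$.}
\end{gathered}
\end{equation}
Fix such a functional $\theta$ which vanishes on no root, and let $N$ be
the factor with the smaller maximum.

We claim that every rational point of $P(N)$ is nondegenerate on every
Heisenberg line of $\lf$. If $\dim F'=1$, such a line is parallel to
$F'$. The form is then constant on $F'$, and we apply
Lemma~\ref{lem:interior}(a) to the midpoint. If $\dim F'\geqslant2$, the
functionals which are not constant on $F'$ form a connected set. By
\eqref{maxima}, the factor $N$ has the smaller maximum for all of them.
So $P(N)\subset(F')^\circ$, and the claim again follows from
Lemma~\ref{lem:interior}(a).

Suppose that $\lf$ has an orthosymplectic line. Apply
Lemma~\ref{lem:osp} to $\lf$ and the average of the weights of $N$. We
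get a direct summand $\osp_{1|2n}$ of $\lf$. Its finite-dimensional
modules are completely reducible~\cite{dh:sg}, so the indecomposable
module $X$ is isotypic over it, up to parity. A coroot of $\osp_{1|2n}$
then has the same maximum on both factors. It is not constant on $F'$,
since the corresponding root is parallel to $F'$. This contradicts
\eqref{maxima}. Hence all root lines of $\lf$ are Heisenberg lines.

Replacing $X$, $N$ and $\theta$ by $X^*$, $N^*$ and $-\theta$ if
necessary, we may assume that $N$ is the quotient of $X$. Let $\la$ be
its highest weight for the chamber of $\theta$. By
Corollary~\ref{cor:lift} applied to $\lf$, a highest vector of $N$ lifts
to a vector $v\in X_\la$ annihilated by the positive root spaces. On the
weights of $\U(\lf)v$ we have $\theta\leqslant\theta(\la)$. So
$\U(\lf)v$ does not contain the irreducible kernel of $X\to N$, and it
is a complement to this kernel. This contradiction completes the proof.
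\end{proof}

\subsection{Necessity of the conditions}\label{subsec:nec}

In this subsection $V$ is faithful and tensor semisimple.

\begin{lem}\label{lem:even}
The module $V$ is completely reducible over $\g_0$.
\end{lem}

\begin{proof}
Let $G$ be the smallest algebraic subgroup of
$GL(V_0)\times GL(V_1)$ whose Lie algebra contains $\g_0$. It normalizes
$\g_1$ and has the same invariant subspaces in the tensor powers as
$\g_0$. So we may assume that $\g_0$ is the Lie algebra of $G$. We need
to show that $G$ is reductive.

Let $y$ belong to the Lie algebra of its unipotent radical. An
irreducible summand $L$ of $V^{\ot d}$ contains an irreducible
$G$-module $L'$, and $yL'=0$. The module $L$ is a quotient of $\Ind L'$,
which is isomorphic to $\La(\g_1)\ot L'$ over $\g_0$. Hence $y^r$
annihilates all tensor powers, where $r=\dim\La(\g_1)$. However, if
$y\ne0$ and $y^j$ is its last nonzero power on $V$, then $y^{jd}\ne0$ on
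$V^{\ot d}$ for every $d$. Therefore $y=0$.
\end{proof}

Thus $\g$ is quasireductive and $V\in\Fc(\g)$.

\begin{lem}\label{lem:ghost}
Some tensor power of $V$ has an irreducible projective summand.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $\g_1$. The module $I=\Ind\CC$ is
isomorphic to the module coinduced from $\La^r(\g_1)$; see
\cite{bf:tf}. The action of $\g_0$ on $\La^r(\g_1)$ extends to $\g$ by
minus the supertrace of the adjoint action. So $I$ has a one-dimensional
submodule $\CC v$. As $\g_1v=0$, we may assume that $v$ equals
$x_1\cdots x_r\ot1$ plus terms of smaller degree.

For $L\in\Fc(\g)$ the parity operator $\sigma\in\End L$ is
$\g_0$-invariant. It defines a homomorphism $I\to\End L$ which takes
$1\ot1$ to $\sigma$. For odd $x$ and homogeneous $u\in\U(\g)$ we have
\[
[x,u\sigma]=\big(xu+(-1)^{|u|}ux\big)\sigma.
\]
Hence $v$ is taken to $T\sigma$, where $T\in\U(\g)$ does not depend on
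$L$ and has the leading term $2^rx_1\cdots x_r$; cf.~\cite{g:gc}. If $L$
is irreducible and $TL\ne0$, then the associated map $I\ot L\to L$ is an
isomorphism on $\CC v\ot L$. So $L$ is a summand of the projective
module $I\ot L$.

It remains to see that $T$ is nonzero on some tensor power. For
$S\subset\{1,\dots,r\}$ let $T_S$ be the action of $T$ on the factors of
$V^{\ot r}$ labelled by $S$. The sum $\sum_S(-1)^{|S|}T_S$ is a nonzero
multiple of the supersymmetrization of $x_1\ot\dots\ot x_r$. It is
nonzero because $V$ is faithful.
\end{proof}

We will use the theorem of Kumar~\cite{k:pp} and Mathieu~\cite{m:cg}: if
$\mu$ and $\mu'$ are extremal weights of two finite-dimensional
irreducible modules over a reductive Lie algebra, then their tensor
product has an irreducible summand with the extremal weight $\mu+\mu'$.
For reductive groups the next lemma is known; cf.~\cite{t:ec}.

\begin{lem}\label{lem:ray}
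Let $\xi$ be a regular point of the face $P=P(V)$. Choose a chamber such
that $\xi(\al^\vee)>0$ for all positive even roots $\al$. Then for
arbitrarily large $N$ the module $V^{\ot N}$ has an irreducible
projective summand with the highest weight $N\xi$.
\end{lem}

\begin{proof}
Let $\Gamma_d$ be the set of weights of the $\n$-invariants in
$V^{\ot d}$. These are the highest weights of its irreducible summands.
We have $\Gamma_d+\Gamma_e\subset\Gamma_{d+e}$. Let $K\subset P$ be the
convex hull of the sets $\Gamma_d/d$ with $d\geqslant1$. Every rational
point of $K$ lies in one of these sets.

Let $\eta$ be a dominant rational point of $P$. For arbitrarily large
$d$ the weight $d\eta$ is a sum of $d$ vertices of $P$. Each vertex is
an extremal weight of an irreducible $\g_0$-summand of $V$. By the
theorem just quoted, $V^{\ot d}$ has a $\g_0$-summand with the highest
weight $d\eta$. Such a summand occurs in an irreducible $\g$-summand
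with some highest weight $\la\in\Gamma_d$. Over $\g_0$ the latter is a
quotient of $\La(\g_1)\ot L'(\la)$, where $L'(\la)$ is the irreducible
$\g_0$-module with the highest weight $\la$. So $d\eta-\la$ is a weight
of $\La(\g_1)$, and $\eta$ lies in the closure of $K$. This closure thus
contains a neighbourhood of $\xi$ in $P$. Since $K$ is convex, so
does $K$.

Let $L\subset V^{\ot e}$ be the summand given by Lemma~\ref{lem:ghost},
with the highest weight $\kappa$. For large $d$ the point
$(d\xi-\kappa)/(d-e)$ belongs to $K$. Hence
$j(d\xi-\kappa)\in\Gamma_{j(d-e)}$ for some $j\geqslant1$. The
projective submodule $L^{\ot j}\ot V^{\ot j(d-e)}$ of $V^{\ot jd}$ then
has an $\n$-invariant vector of weight $jd\xi$, and we take $N=jd$.
\end{proof}

\begin{prop}\label{prop:nec}
The form $B_\xi$ is nondegenerate on $\g_1$ for every regular point
$\xi$ of the face $P(V)$.
\end{prop}

\begin{proof}
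The kernel of $B_\xi$ is spanned by weight vectors. By
Lemma~\ref{lem:ray} and Proposition~\ref{prop:proj}, it does not meet
$\h_1$, and $\De_1=-\De_1$. Since $\xi$ is regular, the kernel has no
roots on orthosymplectic lines. It remains to consider a Heisenberg
line $\ell$.

Keep the chamber of Lemma~\ref{lem:ray}, given by a functional $\theta$.
Let $c$ be a chamber with the wall $\ell$ and put $\ga=\rho(c)-\rho$.
This is an integral combination of roots, and hence of differences of
weights of $V$. By \eqref{rho}, the sum $\ga+\rho$ vanishes on
$\z_\ell$. The point $\xi$ is a convex combination of all weights of $V$
with positive rational coefficients. Therefore $k\xi+\ga$ is a weight of
$V^{\ot k}$ for some $k$. Fix $k$ and a number $D$ exceeding the
difference between any two values of $\theta$ on $P(V^{\ot k})$.

Let $L\subset V^{\ot N}$ be given by Lemma~\ref{lem:ray}, with $N$
large. Being projective, $L$ is a summand of $\Ind L'(N\xi)$. This
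module is a quotient of $\U(\g)\ot_{\U(\tf+\n_0)}\CC_{N\xi}$, which is
free over $\U(\n^-)$. The numbers $N\xi(\al^\vee)$ are large for all
positive even roots $\al$. So the quotient map is bijective in all
weights $\mu$ with
\begin{equation}\label{range}
\theta(\mu)\geqslant\theta(N\xi)-D.
\end{equation}
It follows that $H_1(\n^-,L)$ vanishes in the range \eqref{range}. Hence
the surjection $\U(\n^-)\ot L_{N\xi}\to L$ is bijective in this range.
By the choice of $D$, we get
\[
H_0(\n^-,L\ot V^{\ot k})_{(N+k)\xi+\ga}\cong
L_{N\xi}\ot(V^{\ot k})_{k\xi+\ga}\ne0.
\]
The module $L\ot V^{\ot k}$ is projective and completely reducible. So
it has an irreducible projective summand with the highest weight
$(N+k)\xi+\ga$. By Proposition~\ref{prop:proj}, the weight
$(N+k)\xi+\ga+\rho$ is nondegenerate on $\ell$. It agrees with
$(N+k)\xi$ on $\z_\ell$, and so $\xi$ is nondegenerate on $\ell$.
\end{proof}

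\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency was established in Sec.~\ref{subsec:suf}. If $V$ is tensor
semisimple, then (i) holds by Lemma~\ref{lem:even}. For each face $F$,
the $\g_F$-module $V_F$ is tensor semisimple by Lemma~\ref{lem:face} and
\eqref{facepower}. Proposition~\ref{prop:nec}, applied to the image of
$\g_F$ in $\End V_F$, gives (ii).
\end{proof}

\subsection{Applications}\label{subsec:app}

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
For $\gl_{m|n}$, $\sll_{m|n}$ and $\osp_{2|2n}$ write
$H=[x_\be,x_{-\be}]$. Here $\h_1=0$, the odd roots are the $\pm w\be$
with $w\in W$, and the kernel of $B_\xi$ is spanned by the root vectors
$x_{\pm w\be}$ with $\xi(wH)=0$. For $\q_n$ the numbers $\xi(wH)$ are the
coordinates $\xi_i$. The kernel is spanned by the odd diagonal units
$x_i$ with $\xi_i=0$ and by the odd root vectors $x_{ij}$ with
$\xi_i+\xi_j=0$. If the eigenvalues of $H$ are not rational, all these
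kernels vanish at the rational points, and (ii) holds. So assume that
the eigenvalues are rational.

Suppose that they are all nonnegative or all nonpositive. If
$\xi\in F^\circ$ and $\xi(wH)=0$, then $wH$ annihilates $V_F$. As in
Lemma~\ref{lem:face}, the kernel of $wH$ on $V$ is completely reducible
over the centralizer of $wH$. The element $wH$ together with
$x_{\pm w\be}$, or with the corresponding $x_i$, spans an ideal of this
centralizer. The ideal acts on the kernel through an exterior algebra,
so it has invariants in each irreducible summand and must act by zero.
For $\q_n$, a root with $\xi_i+\xi_j=0$ is not parallel to $F$, as both
coordinates vanish on $F$. Thus (ii) holds.

Now suppose that both signs occur. Then $\xi(H)=0$ at some rational
point of $P(V)^\circ$. In the first three cases $x_{\pm\be}$ act
nontrivially, so (ii) fails by Lemma~\ref{lem:interior}(a). For $\q_n$
the point can be chosen regular, unless $n=2$ and $\xi_1+\xi_2=0$ on
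$P(V)$. In the former situation the kernel contains an element $x_i$,
and in the latter it contains $x_{12}$ at every regular point. These
elements act nontrivially, since $x_i^2=H$ and $[x_1,x_{12}]$ is an even
root vector. So (ii) fails again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
A nontrivial tensor semisimple module $V$ is faithful, so $\g$ is
quasireductive. If $\g_0$ is not semisimple, then $\g$ is $\osp_{2|2n}$
or $\sll_{m|n}$ with $m\ne n$ by \cite{k:ls}. If $\g_0$ is semisimple,
then $0\in P(V)^\circ$. By Lemma~\ref{lem:interior}(a), the Heisenberg
lines contain no odd roots. Since $[\g_0,\g_1]=\g_1$, there is an
orthosymplectic line, and $\g\cong\osp_{1|2n}$ by Lemma~\ref{lem:osp}.
Conversely, all finite-dimensional $\osp_{1|2n}$-modules are tensor
semisimple. The other two series have finite-dimensional irreducible
modules on which the eigenvalues of $H$ are irrational, and
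Corollary~\ref{cor:sign} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gl}]
The eigenvalues of $H$ on $L(\la)$ belong to $a+\mathbb Z$. By
Corollary~\ref{cor:sign}, it suffices to show for $a\in\QQ$ that they
are all nonnegative if and only if $L(\la)$ is positive. Twisting by a
multiple of the supertrace does not change the action of $H$, so assume
that $\la_{m+n}=0$ and $\la_m=a$.

If $a$ is an integer with $a\geqslant k$, then $\la$ is a covariant
highest weight (see \cite[Sec.~2]{m:cb}), and all weights of $L(\la)$
have nonnegative coordinates. If $a\geqslant n-1$, we use the fact that
$L(\la)$ is a quotient of the Kac module, on which the smallest
eigenvalue of $H$ is $a-n+1$.

Suppose now that $L(\la)$ is not positive. If $a<0$, then $H$ has a
negative eigenvalue on the highest vector $v_0$. Otherwise put
$p=\lfloor a\rfloor+1\leqslant n-1$ and $v_j=E_{m+j,m}\,v_{j-1}$ for
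$j=1,\dots,p$. Then
\[
E_{m,m+j}\,v_j=(a-j+1+\la_{m+j})\,v_{j-1}.
\]
These coefficients are positive. Indeed, $a-j+1\geqslant0$, and equality
implies $j=a+1\leqslant k$, so that $\la_{m+j}>0$. Thus $v_p\ne0$, and
$H$ acts on it by $a-p<0$.

Finally, $k\leqslant n-1$. So for integral $\la$ positivity reduces to
$a\geqslant k$, which is the condition for the twisted weight to be
covariant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
Condition (i) is decidable. If it holds, we can compute the weights of
$V$ over a number field, the faces of $P(V)$, and the images of the
$\g_F$. Condition (ii) fails if and only if, for some face, a certain
determinant vanishes at a rational point subject to strict linear
inequalities. Expanding in a basis of the number field and using
Lagrange's four-square theorem, we reduce this to the solvability of
polynomial equations over $\QQ$.

Conversely, let $p(y)$ be a polynomial with integer coefficients and let
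$p^*(t,y)$ be its homogenization. Following a device of R.~M.~Robinson
(see \cite[Ch.~7]{m:ht}), consider the homogeneous system
\[
p^*(t,y)=0,\qquad u^2-2v^2=|a|^2,\qquad t^2=|a|^2+|b|^2,\qquad
v^2=|y|^2+|c|^2.
\]
Here $a,b,c$ are quadruples of variables and $|\cdot|^2$ is the sum of
squares. A rational solution with $t=0$ is zero. A rational zero of $p$
gives an integer solution with $t\ne0$, by taking a large solution of
$u^2-2v^2=1$. Denote all the variables by $w=(w_1,\dots,w_s)$. Let $f(w)$
be the sum of the squares of the four defining polynomials and of
$\prod_i(w_i^2-1)$. A rational zero of $f$ yields one of $p$. By
scaling, a rational zero of $p$ yields one of $f$ in the
cube $[-1,1]^s$.

Take a simplex containing this cube, with rational vertices
$w^{(0)},\dots,w^{(s)}$. We may assume that $f$ vanishes at none of
them. By Valiant's theorem~\cite{v:cc}, we can compute an $r\times r$
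matrix $A(w)$ of affine linear functions over $\QQ$ with
$\det A(w)=f(w)$. Let $\g$ have the even central basis elements
$z_0,\dots,z_s$ and the odd basis elements $x_i,y_i$ with
$1\leqslant i\leqslant r$, the only nonzero brackets being
\[
[x_i,y_j]=\sum_{l=0}^sA_{ij}(w^{(l)})\,z_l.
\]
Let $V^{(l)}$ be the exterior algebra on $\zeta_1,\dots,\zeta_r$ with
the action
\[
z_j\mapsto\delta_{jl},\qquad x_i\mapsto\zeta_i,\qquad
y_j\mapsto\sum_iA_{ij}(w^{(l)})\,\di/\di\zeta_i,
\]
and put $V=\bigoplus_lV^{(l)}$. There are no roots, and $P(V)$ is
identified with our simplex. No nonzero odd element annihilates any
$V^{(l)}$. At a rational point $w$ the determinant of the form
\eqref{form} is $\pm f(w)^2$. By Theorem~\ref{thm:main}, the module $V$
is tensor semisimple if and only if $p$ has no rational zero.
\end{proof}

\begin{example}\label{ex:oneone}
Let $V$ be a direct sum of two-dimensional irreducible
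$\gl_{1|1}$-modules on which $E_{11}+E_{22}$ acts by
$a_1,\dots,a_r\in\CC$. Then $V$ is tensor semisimple if and only if
$n_1a_1+\dots+n_ra_r\ne0$ for all nonnegative integers $n_i$ which are
not all zero. The condition holds for $(1,-\sqrt2)$ and fails
for $(1,-2)$.
\qed
\end{example}

\begin{example}\label{ex:nonunitary}
An irreducible tensor semisimple module with integral weights need not
be unitarizable. Let $\g_0=\sll_2\oplus\CC z$ with $z$ central. Let
$\g_1$ be the sum of a copy $\{\bar x\ |\ x\in\sll_2\}$ of the adjoint
module and a trivial module $\CC D$, with
\[
[\bar x,\bar y]={\rm tr}(xy)\,z,\qquad [D,\bar x]=x,\qquad [D,D]=0.
\]
Take any nonzero $V\in\Fc(\g)$ on which $z$ acts as $1$. The odd root
vectors are paired nondegenerately at all points of $P(V)$, and this
polytope is a symmetric segment of positive length. If $h$ is the
coroot, then $\h_1$ is spanned by $\bar h$ and $D$, and the determinant
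of $B_\xi$ on $\h_1$ is $-\xi(h)^2$. It is nonzero at the two vertices
and at the regular points of the segment, so $V$ is tensor semisimple.
However, any adjoint operation on $\g$ preserves the line $\CC D$. In a
unitary module $D$ would be a normal operator with $D^2=0$, and so would
vanish. This is impossible, since $[D,\bar h]=h$ acts nontrivially.
\qed
\end{example}

\end{document}
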